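# Quasi-Galois closures by idempotents and the pigeonhole principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, direct proof of Pauwels' theorem that a connected separable ring of constant degree in a tensor-triangulated category has a unique splitting ring, which is its quasi-Galois closure. The proof also removes her finiteness hypothesis on the category.

## 1. The theorem

Let $\mathcal K$ be an essentially small, idempotent-complete tensor-triangulated category (a *tt-category*). A *ring* is a commutative ring object of $\mathcal K$, and morphisms between rings are ring morphisms. The tensor product is the coproduct of rings. We write $(f,g)\colon R\otimes S\to T$ for the morphism induced by $f\colon R\to T$ and $g\colon S\to T$.

We use the definitions of [B4] and [P].

* A ring $A$ is *separable* if its multiplication $\mu$ has an $A\otimes A$-linear section. It is *indecomposable* if it is nonzero and not a product of two nonzero rings.
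* The *splitting tower* of a separable ring $A$ is defined by $A^{[0]}=\mathbf 1$, $A^{[1]}=A$ and
$$A^{[n]}\otimes_{A^{[n-1]}}A^{[n]}\cong A^{[n]}\times A^{[n+1]},$$
where the first projection is the multiplication. The *degree* of $A$ is the largest $n$ with $A^{[n]}\ne0$. We say $A$ has *constant degree* $d\in\mathbb N$ if its image in the local category $(\mathcal K/\mathfrak p)^\natural$ has degree $d$ for every $\mathfrak p\in\operatorname{supp}A$.
* A nonzero ring $B$ is *quasi-Galois*, with a finite group of automorphisms $\Gamma$, if the morphism $\lambda\colon B\otimes B\to\prod_{\gamma\in\Gamma}B$ with components $(\mathrm{id},\gamma)$ is invertible.
* A ring $R$ *splits* $A$ if $R\otimes A\cong R^{\deg A}$ as $R$-algebras. Among the indecomposable separable rings of finite degree that split $A$, a ring $C$ is a *splitting ring* if every morphism from such a ring to $C$ is invertible.

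**Theorem.** *Let $A\neq0$ be a separable ring of constant degree $d$ such that $\operatorname{Spc}(A\text{-Mod})$ is connected.*

1. *$A$ has a splitting ring $A^*$, unique up to isomorphism.*
2. *$A^*$ is a quasi-Galois $A$-algebra, and $\operatorname{supp}A^*=\operatorname{supp}A$.*
3. *For every quasi-Galois $A$-algebra $B$ with $\operatorname{supp}B=\operatorname{supp}A$, there is a morphism of $A$-algebras $A^*\to B$.*

Here and below, "quasi-Galois $A$-algebra" means an $A$-algebra that is quasi-Galois as a ring in $\mathcal K$.

### Previous work

This is the main theorem of Pauwels [P, Introduction, Proposition 9.6 and Theorem 9.9]. She assumes in addition that $\mathcal K$ is *nice*, meaning that every separable ring of finite degree is a finite product of indecomposable rings. In part 3 she obtains a morphism of rings.

Her proof is the only one I know for general tt-categories. It develops splitting theorems for retractions, the arithmetic of degrees, a numerical characterization of quasi-Galois rings and a theory of rings that split themselves. It also uses Balmer's theorems on the additivity of local degrees and on the image of $\operatorname{Spc}(A\text{-Mod})\to\operatorname{Spc}\mathcal K$.

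A second route exists for dualizable algebras in a stable homotopy theory with finitely many connected components. Naumann and Pol [NP, Theorem A] identify the separable ones of finite, locally constant degree with Mathew's finite covers, which form a Galois category [M]. That route needs an $\infty$-categorical model and descent theory.

### What is new

The proof below uses none of these results. It rests on a pigeonhole principle for idempotents and on one observation: for $B$ as in part 3, the ring $B\otimes A$ has no nontrivial $\Gamma$-invariant idempotent. This observation yields both the existence of $A^*$ and its universal property.

The result is also stronger. Niceness is not needed, and the morphism in part 3 is $A$-linear. Section 5, which is not needed for the Theorem, shows that connectedness can be weakened to indecomposability of $A$, with no rigidity assumption.

The underlying ideas are classical. The passage from a degree $d$ cover to an $\mathfrak S_d$-cover goes back to Serre and, for rings, Villamayor [V]. Our disjoint morphisms are the "strongly distinct" morphisms of [CHR]. For separable algebras in tensor categories viewed as spaces, see [C] and [CHS, §3]. Lemma 2 is a functorial refinement of [P, Proposition 4.2].

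### Background

The proof uses only the following basic facts.

* Supports are closed, the unit has full support, and $\operatorname{supp}$ turns $\oplus$ into $\cup$ and $\otimes$ into $\cap$. An object has empty support exactly when it is $\otimes$-nilpotent. For a tt-functor $F$, the support of $F(x)$ is the preimage of the support of $x$ [B1, §§2–3].
* For separable $A$, the category $A\text{-Mod}$ is a tt-category whose rings are the $A$-algebras. The functor $-\otimes A$ is a tt-functor, left adjoint to the forgetful functor ([B3], [B4, §1]). This is already needed to state the Theorem.

An $R$-algebra $S$ is a retract of $R\otimes S$. Hence $\operatorname{supp}S\subseteq\operatorname{supp}R$. Likewise a ring is a retract of its tensor powers, so a ring with empty support is zero.

## 2. Idempotents

Let $E(R)$ be the Boolean algebra of idempotents in the ordinary commutative ring $\operatorname{Hom}_{\mathcal K}(\mathbf 1,R)$. For $u\in E(R)$, let $R_u$ be the image of multiplication by $u$. Then $R=R_u\times R_{1-u}$, and a morphism $h\colon R\to S$ factors through the projection $R\to R_u$ exactly when $h(u)=1$. The factorization is unique. A nonzero ring $R$ is indecomposable exactly when $E(R)=\{0,1\}$.

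A ring $X$ is separable exactly when $\mu$ is the projection onto a factor $(X\otimes X)_e$. Indeed, if $\iota$ is an $X\otimes X$-linear section, then $\iota\mu$ is multiplication by an idempotent $e$. Conversely, the inclusion of a factor is a linear section. In particular, quasi-Galois rings are separable.

For $X$ separable and $f,g\colon X\to R$, put
$$[f=g]:=(f,g)(e)\in E(R).$$
Clearly $h[f=g]=[hf=hg]$ for $h\colon R\to S$. Moreover, $[f=g]=1$ exactly when $(f,g)$ factors through $\mu$, that is, when $f=g$. So $[f=g]$ is the largest $u$ such that $f$ and $g$ agree in $R_u$. It is therefore symmetric in $f$ and $g$, and $[f=g][g=k]\le[f=k]$.

If $S$ is an $R$-algebra, we regard morphisms into $R$ also as morphisms into $S$. We make two definitions.

* Morphisms $f,g\colon X\to R$ are *disjoint* if $[f=g]=0$. If $R$ is indecomposable, this just means $f\neq g$.
* A family $f_1,\dots,f_n\colon X\to R$ is *exhaustive* if $\bigvee_i[g=f_i]=1$ for every $R$-algebra $S$ and every $g\colon X\to S$. It suffices to check the universal case, where $g$ is the canonical morphism $x\colon X\to R\otimes X$.

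**Lemma 1.** *Let $X$ be separable, and let $f_1,\dots,f_n\colon X\to R$.*

*(a) The morphism $R\otimes X\to R^n$ with components $(\mathrm{id},f_i)$ is invertible if and only if the $f_i$ are pairwise disjoint and exhaustive.*

*(b) (Pigeonhole.) Suppose the $f_i$ are exhaustive, $S$ is an $R$-algebra, and $g_1,\dots,g_m\colon X\to S$ are pairwise disjoint. Then*
$$\bigvee_{s}\ \prod_{j=1}^m\,[g_j=f_{s(j)}]=1,$$
*where $s$ runs over the injections $\{1,\dots,m\}\to\{1,\dots,n\}$. In particular, $m\le n$ or $S=0$.*

*Proof.* (a) Put $e_i=[x=f_i]\in E(R\otimes X)$. A morphism $(h,g)$ out of $R\otimes X$ factors through $(\mathrm{id},f_i)$ exactly when $g=hf_i$, that is, when it sends $e_i$ to $1$. Thus $(\mathrm{id},f_i)$ is the projection onto $(R\otimes X)_{e_i}$.

These projections form a product decomposition exactly when the $e_i$ are orthogonal and have join $1$. The join is $1$ exactly when the family is exhaustive. And $e_ie_j=0$ exactly when $(\mathrm{id},f_i)(e_j)=[f_i=f_j]$ vanishes.

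(b) Expand $1=\prod_j\bigvee_i[g_j=f_i]$. The terms indexed by non-injective maps vanish, because $[g_j=f_i][g_k=f_i]\le[g_j=g_k]=0$ for $j\ne k$. ∎

**Lemma 2.** *For separable $A$, morphisms $A^{[n]}\to R$ correspond naturally to $n$-tuples of pairwise disjoint morphisms $A\to R$. Restriction to $A^{[n-1]}$ forgets the last entry.*

*Proof.* This is clear for $n\le1$. By induction, the pushout $T=A^{[n]}\otimes_{A^{[n-1]}}A^{[n]}$ carries the universal tuple $(x_1,\dots,x_{n+1})$ in which all pairs except possibly $x_n,x_{n+1}$ are disjoint. A morphism out of $T$ factors through the multiplication $T\to A^{[n]}$ exactly when it equalizes $x_n$ and $x_{n+1}$. So the multiplication is the projection onto $T_{[x_n=x_{n+1}]}$. The complementary factor $A^{[n+1]}$ therefore imposes the remaining condition $[x_n=x_{n+1}]=0$. ∎

Thus $A^{[n]}$ is the factor of $A^{\otimes n}$ cut out by $\prod_{i<j}(1-[x_i=x_j])$, where the $x_i$ are the canonical morphisms. This description is preserved by tt-functors. Hence $A$ has degree at least $n$ at $\mathfrak p$ exactly when $\mathfrak p\in\operatorname{supp}A^{[n]}$. If $A\ne0$ has constant degree $d$, it follows that $d\geq1$ and
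$$\operatorname{supp}A^{[d]}=\operatorname{supp}A,\qquad A^{[d+1]}=0.\tag{$*$}$$

## 3. Invariant idempotents

**Proposition 3.** *Let $A$ be separable with $\operatorname{Spc}(A\text{-Mod})$ connected. Let $f\colon A\to B$ be a morphism, where $B$ is quasi-Galois with group $\Gamma$ and $\operatorname{supp}B=\operatorname{supp}A$. Then:*

*(a) The family $(\gamma f)_{\gamma\in\Gamma}$ is exhaustive.*

*(b) $B\cong D^m$ for some indecomposable quasi-Galois ring $D$ and some $m\ge1$.*

*Proof.* Let $\Gamma$ act on $B'=B\otimes A$ through $B$. We first show that *every invariant $u\in E(B')$ is $0$ or $1$.*

View $B'$ as a ring in $A\text{-Mod}$. By adjunction, this does not change $E(B')$. There $B'$ has the same support as $A\otimes A$. This support is the whole spectrum, since the unit $A$ is a retract of $A\otimes A$.

The isomorphism $\lambda\otimes A\colon B'\otimes_AB'\to\prod_\Gamma B'$ sends $u\otimes(1-u)$ to $\big(u\cdot\gamma(1-u)\big)_\gamma=0$. Hence
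$$B'_u\otimes_AB'_{1-u}=0.$$
So the supports of $B'_u$ and $B'_{1-u}$ are disjoint closed sets covering $\operatorname{Spc}(A\text{-Mod})$. One of them is empty, and so $u$ is $0$ or $1$.

(a) The idempotent $\bigvee_\gamma[x=\gamma f]\in E(B')$ is invariant. It is nonzero, because $(\mathrm{id},f)\colon B'\to B$ sends it to $1$. Hence it equals $1$.

(b) The equivariant morphism $B\to B'$ has the retraction $(\mathrm{id},f)$. So $0$ and $1$ are also the only invariant elements of $E(B)$.

In a finite $\Gamma$-stable Boolean subalgebra of $E(B)$, the atoms form a single orbit, because the join of an orbit is invariant. Such a subalgebra therefore has at most $2^{|\Gamma|}$ elements. Every finite subset of $E(B)$ lies in one of these subalgebras. So $E(B)$ is itself finite, and its atoms form a single orbit. Thus $B\cong D^m$, where $D=B_v$ for an atom $v$, and $D$ is indecomposable.

Let $H$ be the stabilizer of $v$. The $\gamma$-component $v\cdot\gamma(v)$ of $\lambda(v\otimes v)$ is $v$ for $\gamma\in H$ and $0$ otherwise. So $\lambda$ restricts to an isomorphism $D\otimes D\to\prod_HD$ with components $(\mathrm{id},\gamma)$. By Lemma 1(a), distinct elements of $H$ act differently on $D$. Hence $D$ is quasi-Galois with group $H$. ∎

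## 4. Proof of the Theorem

Put $P=A^{[d]}$, with its universal pairwise disjoint morphisms $x_1,\dots,x_d\colon A\to P$. By $(*)$ we have $\operatorname{supp}P=\operatorname{supp}A\neq\varnothing$.

**Step 1. A ring $R$ splits $A$ if and only if there is a morphism $P\to R$.**

Any $d$ pairwise disjoint morphisms $f_i\colon A\to R$ are exhaustive. Indeed, let $S$ be an $R$-algebra and $g\colon A\to S$. In the factor of $S$ complementary to $\bigvee_i[g=f_i]$, the morphisms $f_1,\dots,f_d,g$ are pairwise disjoint. That factor therefore receives a morphism from $A^{[d+1]}=0$, so it is zero.

Every $R$-algebra morphism $R\otimes A\to R^d$ has the form considered in Lemma 1(a). The claim now follows from Lemmas 1(a) and 2.

**Step 2. Construction of $A^*$.**

Two morphisms $g,h\colon P\to S$ are equal exactly when $\prod_i[gx_i=hx_i]=1$. So the multiplication of $P$ is the projection onto a factor of $P\otimes P$. Hence $P$ is separable, and
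$$[g=h]=\prod_i[gx_i=hx_i].$$
Let $\sigma\in\mathfrak S_d$ act on $P$ by $\sigma x_i=x_{\sigma(i)}$. The formula shows that distinct permutations are disjoint. They are also exhaustive. Indeed, the $x_i$ are exhaustive by Step 1, so for a $P$-algebra $S$ and $g\colon P\to S$, Lemma 1(b) gives
$$\bigvee_\sigma[g=\sigma]=\bigvee_\sigma\prod_i[gx_i=x_{\sigma(i)}]=1.$$
By Lemma 1(a), $P$ is quasi-Galois.

Proposition 3(b), applied to $x_1\colon A\to P$, gives $P\cong C^m$ with $C$ indecomposable and quasi-Galois, say with group $H$. In particular $\operatorname{supp}C=\operatorname{supp}A$. Let $a\colon A\to C$ be $x_1$ followed by a projection. Then $A^*:=C$ satisfies part 2.

**Step 3. $C$ is the unique splitting ring.**

The ring $C$ is separable, and $C^{[|H|+1]}=0$ by Lemmas 2 and 1(b), so $C$ has finite degree. We have a projection $P\to C$ and a diagonal $C\to P$. By Step 1, a ring splits $A$ exactly when it receives a morphism from $C$. In particular, $C$ splits $A$.

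Let $R$ be an indecomposable separable ring that splits $A$, and let $h\colon R\to C$. Choose $g\colon C\to R$. Since $H$ is exhaustive and $C$ is indecomposable, $hg\in H$. After replacing $g$ by $g(hg)^{-1}$, we have $hg=\mathrm{id}_C$. Then
$$h[gh=\mathrm{id}_R]=[hgh=h]=1.$$
So $[gh=\mathrm{id}_R]$ is nonzero, and it equals $1$ because $R$ is indecomposable. Thus $h$ is invertible, and $C$ is a splitting ring.

Any splitting ring receives a morphism from $C$, and this morphism is invertible by definition. This proves part 1.

**Step 4. The universal property.**

Let $f\colon A\to B$ be as in part 3. By Proposition 3(b), $B$ is a finite product of indecomposable quasi-Galois $A$-algebras, each with the same support as $B$. We may treat these factors separately. So assume $B$ is indecomposable, with group $\Gamma$.

Let $f_1,\dots,f_n$ be the distinct morphisms of the form $\gamma f$ with $\gamma\in\Gamma$. They are pairwise disjoint, and they are exhaustive by Proposition 3(a). The $B$-algebra $B\otimes P$ is nonzero, since its support is $\operatorname{supp}A$. It receives the $d$ pairwise disjoint morphisms $x_i$, so $d\le n$ by Lemma 1(b). Thus $f_1,\dots,f_d$ define a morphism $P\to B$, and hence a morphism $g\colon C\to B$.

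Finally, Proposition 3(a) applied to $a\colon A\to C$ gives $\bigvee_{\tau\in H}[f=g\tau a]=1$. As $B$ is indecomposable, $f=g\tau a$ for some $\tau\in H$. Then $g\tau\colon C\to B$ is a morphism of $A$-algebras. ∎

## 5. Supplement: indecomposability suffices

**Corollary.** *The conclusions of the Theorem hold for every indecomposable separable ring $A$ of constant degree.*

Connectedness was used only once, in Proposition 3, to deduce that $B'_u$ or $B'_{1-u}$ is zero. So the Corollary follows from the next lemma, applied to $\mathcal L=A\text{-Mod}$. The lemma adapts Balmer's decomposition argument for rigid categories [B2, Theorem 2.11], with the ring structures taking the place of rigidity.

**Lemma 4.** *Let $\mathcal L$ be a tt-category with indecomposable unit. Let $R,S$ be rings in $\mathcal L$ with $R\otimes S=0$ and $\operatorname{supp}(R\times S)=\operatorname{Spc}\mathcal L$. Then $R=0$ or $S=0$.*

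*Proof.* Let $\mathcal I$ and $\mathcal J$ be the thick ideals generated by $R$ and $S$. For $x\in\mathcal I$ we have $S\otimes x=0$. Every map $x\to S\otimes y$ factors through $S\otimes x$, and so vanishes. The objects $S\otimes y$ generate $\mathcal J$ as a thick subcategory, so $\operatorname{Hom}(\mathcal I,\mathcal J)=0$. By symmetry, $\operatorname{Hom}(\mathcal J,\mathcal I)=0$.

Maps between objects $x\oplus y$ with $x\in\mathcal I$ and $y\in\mathcal J$ are therefore diagonal, so these objects form a thick ideal. This ideal contains $R\oplus S$, so it lies in no prime. Every proper thick ideal lies in a prime [B1, Proposition 2.3], so it contains $\mathbf 1$. By indecomposability, $\mathbf 1\in\mathcal I$ or $\mathbf 1\in\mathcal J$. Accordingly, $S=0$ or $R=0$. ∎

The hypothesis of the Corollary is strictly weaker than connectedness. Consider the bounded derived category of finite-dimensional representations of the quiver $\bullet\to\bullet$, with the vertexwise tensor product. Its unit is indecomposable, but the supports of the two simple objects disconnect the spectrum.

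Indecomposability cannot be dropped. In $D^{\mathrm{perf}}(\mathbb R)$, the ring $A=\mathbb R\times\mathbb C$ has constant degree $3$. The quasi-Galois $A$-algebra $\mathbb R$ has the same support but does not split $A$, so part 3 fails.
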